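\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\title{Extremal Hypergraphs for Ryser's Conjecture:\\ A Short Proof of the Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{assm}{Assumptions}

\DeclareMathOperator{\col}{col}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\maketitle

\begin{abstract}
Aharoni proved that the vertex cover number of a $3$-partite $3$-graph is at most twice its matching number. Haxell, Narins and Szab\'o showed that equality holds precisely for the home-base hypergraphs, by an argument that fills two papers. We give a short proof of their theorem, whose only outside ingredients are K\"onig's Theorem and the contractibility of star clusters. One computation with chains modulo $2$ produces disjoint three-edge paths in a link graph, together with a forest on the remaining vertex class. An exchange argument turns this forest into a matching, and the home-base partition can then be read off.
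\end{abstract}

\section{Ryser's Conjecture}

All hypergraphs in this paper are finite and may have parallel edges. An \emph{$r$-partite $r$-graph} has its vertices divided into $r$ \emph{vertex classes}, and each of its edges consists of one vertex from every class. We write $\nu(\cH)$ for the largest size of a \emph{matching}, that is, a set of pairwise disjoint edges. We write $\tau(\cH)$ for the smallest size of a \emph{vertex cover}, that is, a set of vertices meeting all edges.

\begin{conj}[Ryser's Conjecture]
Every $r$-partite $r$-graph $\cH$ satisfies $\tau(\cH) \leq (r-1)\nu(\cH)$.
\end{conj}

The case $r=2$ is K\"onig's Theorem. Aharoni~\cite{aharoni} settled the case $r=3$ with the help of the hypergraph version of Hall's Theorem due to Aharoni and Haxell~\cite{AH}. Counterexamples for large $r$ have recently been announced~\cite{openai}. Our subject is the case of equality for $r=3$, which was determined by Haxell, Narins and Szab\'o~\cite{HNS1,HNS2}.

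\begin{thm}[Haxell, Narins and Szab\'o] \label{thm:main}
A $3$-partite $3$-graph $\cH$ satisfies $\tau(\cH)=2\nu(\cH)$ if and only if it is a home-base hypergraph.
\end{thm}

The original proof, which is the only one we know of, has two parts. In~\cite{HNS1}, repeated use of a deletion inequality of Meshulam yields the structure of the bipartite graphs whose matching complexes have the least possible connectedness. In~\cite{HNS2}, this structure drives an induction on $\nu(\cH)$, in which a home-base partition of a subhypergraph is extended through a long case analysis. Haxell and Narins~\cite{HN} later adapted the first part to prove a stability theorem for regular hypergraphs.

We prove Theorem~\ref{thm:main} without induction on $\nu(\cH)$ and without using any result of these papers. We do not need to assume Aharoni's Theorem either.

\subsection{Home-Base Hypergraphs}

The \emph{truncated Fano plane} has vertex classes $\{x,y\}$, $\{b,b'\}$, $\{c,c'\}$ and edges
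\[
 xbc', \qquad ybc, \qquad xb'c, \qquad yb'c'.
\]
A \emph{truncated multi-Fano plane} is obtained from it by repeating edges. The first three edges form a \emph{loose $3$-cycle}, and each of them contains two of the vertices $x,b,c$. All these hypergraphs have $\nu=1$ and $\tau=2$. The next definition collects Definitions 1.3--1.6 of~\cite{HNS2}.

\begin{defn}
Let $\cH$ be a $3$-partite $3$-graph. A \emph{home-base partition} $(\cF,\cR,W)$ divides $V(\cH)$ into the members of two families $\cF$ and $\cR$ and one further set $W$, so that $|\cF|+|\cR|=\nu(\cH)$ and the following hold.
\begin{enumerate}
\item[(1)] Every $F\in\cF$ induces a truncated multi-Fano plane.
\item[(2)] Every $R\in\cR$ consists of one vertex from each class.
\item[(3)] (\emph{Matchability}) For each vertex class $V$ there are distinct vertices $w_R\in W\cap V$, $R\in\cR$, such that every $(R\setminus V)\cup\{w_R\}$ is an edge.
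\item[(4)] (\emph{Edge-home property}) Every edge lies inside a member of $\cF$ or contains two vertices of a member of $\cR$.
\end{enumerate}
A \emph{home-base hypergraph} is one that admits such a partition.
\end{defn}

One direction of the theorem is immediate, as noted in~\cite{HNS2}.

\begin{prop} \label{prop:easy}
Every home-base hypergraph $\cH$ satisfies $\tau(\cH)=2\nu(\cH)$.
\end{prop}

\begin{proof}
Matchability extends each $R\in\cR$ to a loose $3$-cycle. These cycles and the members of $\cF$ give $\nu(\cH)$ vertex-disjoint subhypergraphs of cover number $2$, so $\tau(\cH)\geq 2\nu(\cH)$. By the edge-home property, two vertices from each $R\in\cR$ together with one vertex class of each $F\in\cF$ form a cover of size $2\nu(\cH)$.
\end{proof}

\subsection{Proof Outline}

Suppose that $\tau(\cH)=2\nu(\cH)=2k$. We regard one vertex class as a set of colors, so that $\cH$ becomes an edge-colored bipartite graph. In Section~\ref{sec:link} we find $k$ disjoint three-edge paths in this graph with the following property: if each path is represented by the pair of colors on its first two edges, then these pairs form a forest. We call such a family a \emph{frame}. This is the only step that uses topology.

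A forest can be rooted at any vertex, so a frame contains many matchings of size $k$. In Section~\ref{sec:frames} we use them to locate all other edges. In Section~\ref{sec:best} we choose a frame that shares as many middle edges as possible with a fixed set of edges supplied by K\"onig's Theorem. In Section~\ref{sec:end} we show that the forest of this frame consists of $k$ disjoint edges. The home-base partition is written down in Section~\ref{sec:proof}.

Several ingredients come from earlier work. Applying K\"onig's Theorem to the links of sets of colors, and padding with dummy edges, follows Aharoni~\cite{aharoni}. The chains $\psi(S)$ in Section~\ref{sec:link} are those of the standard homological proof of the topological Hall theorem (see~\cite{AH,meshulam,AB}). Star clusters are due to Barmak~\cite{barmak}, who also applied them to matching complexes. The paths of a frame correspond to the $P_4$'s and $C_4$'s of the CP-decompositions in~\cite{HNS1}. The new ingredients are the forest, which records the colors that a CP-decomposition ignores, and the exchange argument built on it.

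\section{The Link Graph} \label{sec:link}

\begin{assm}
In Sections~\ref{sec:link}--\ref{sec:end}, $\cH$ is a $3$-partite $3$-graph with vertex classes $A$, $B$, $C$, and $\tau(\cH)=2\nu(\cH)=2k\geq 2$.
\end{assm}

The \emph{link graph} $G$ is the bipartite multigraph on $B\cup C$ that has an edge $e=bc$ of \emph{color} $\col(e)=a$ for every edge $abc$ of $\cH$. We identify the edges of $G$ with those of $\cH$. Edges are \emph{independent} if they are pairwise disjoint in $G$. The word \emph{matching} will refer to $\cH$, so a matching is an independent set of edges with distinct colors.

The value of $\tau(\cH)$ enters through the following observation.

\begin{obs} \label{obs:konig}
\leavevmode
\begin{enumerate}
\item[(i)] For every $X\subseteq A$ there is an independent set of at least $2k-|X|$ edges with no color in $X$.
\item[(ii)] There is a set $L$ of $2k$ edges with distinct colors and distinct ends in $B$.
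\end{enumerate}
\end{obs}

\begin{proof}
Adding $X$ to a vertex cover of the edges of $G$ with colors outside $X$ gives a cover of $\cH$. Hence (i) follows from K\"onig's Theorem. Part (ii) is the case $X=\emptyset$ with the roles of $A$ and $C$ exchanged.
\end{proof}

Throughout, a forest has no loops and no parallel edges, and its components include its isolated vertices. We write $[k]=\{1,\dots,k\}$.

\begin{defn}
A \emph{frame} is a family of $k$ vertex-disjoint paths $c_i'b_ic_ib_i'$ in $G$, where $i\in[k]$, $b_i,b_i'\in B$ and $c_i,c_i'\in C$, with specified edges
\[
 p_i=b_ic_i', \qquad n_i=b_ic_i, \qquad q_i=b_i'c_i,
\]
that satisfies the following condition. Put $x_i=\col(p_i)$ and $y_i=\col(n_i)$. Then the graph $\Phi$ on the vertex set $A$ whose $i$th edge joins $x_i$ to $y_i$ is a forest. We call $n_1,\dots,n_k$ the \emph{middle edges}.
\end{defn}

We need one topological fact. A simplicial complex is a \emph{clique complex} if a set of vertices is a face whenever all its pairs are faces. The \emph{star cluster} of a nonempty face $M$ is the subcomplex of all faces $\sigma$ such that $\sigma\cup\{m\}$ is a face for some $m\in M$.

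\begin{lem}[{\cite[Lemma~3.2]{barmak}}] \label{lem:star}
In a clique complex, every star cluster is contractible.
\end{lem}

The reason is that the star cluster is the union of the stars of the vertices of $M$, and every intersection of these stars is a cone.

\begin{thm} \label{thm:frame}
The link graph $G$ contains a frame.
\end{thm}

\begin{proof}
Since $A$ is a vertex cover, $d=|A|-k-1$ is nonnegative. Add to $G$ a total of $d$ \emph{bundles}, each consisting of two new vertices joined by one edge of every color. Let $K$ be the complex of independent sets of edges in the enlarged graph. For $S\subseteq A$, let $K[S]$ be its restriction to the edges with colors in $S$. These are clique complexes. As $\nu(\cH)=k$, no face of $K$ has $|A|=k+1+d$ distinct colors.

We use chains over $\mathbb{F}_2$, with the empty face included. A chain has \emph{size} $j$ if all its faces have $j$ elements.

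\medskip\noindent\textbf{Step 1.} \emph{Cycles in $K[S]$.}
Let $S\neq\emptyset$. By Observation~\ref{obs:konig}(i), $G$ has an independent set $M$ with colors in $S$ and $|M|\geq 2k-|A\setminus S|$. If $S=A$, we take $|M|=2k$. Extend $M$ to a face $M^+$ of $K[S]$ by adding one edge $m_t$ from each bundle. Note that $M^+\neq\emptyset$. A face of $K[S]$ outside the star cluster of $M^+$ meets every edge of $M^+$. It therefore has an edge in each bundle and at least $|M|/2$ edges in $G$.

If $S\neq A$, then
\[
 |S|-1=d+k-|A\setminus S|<d+|M|/2 .
\]
So every cycle of size $|S|-1$ in $K[S]$ lies in the star cluster, and by Lemma~\ref{lem:star} it is a boundary in $K[S]$.

Now let $S=A$, and let $\sigma$ be a face of size $d+k$ outside the star cluster. It consists of an edge $f_t\neq m_t$ from each bundle and $k$ edges $n_1,\dots,n_k$ of $G$ that meet all $2k$ edges of $M$. Thus each $n_i$ meets two edges of $M$, say $p_i$ in $B$ and $q_i$ in $C$, and the $k$ paths $p_i,n_i,q_i$ are vertex-disjoint. Let $z_\sigma$ be the sum of the $2^{k+d}$ faces that contain one edge from each of the pairs $\{p_i,n_i\}$ and $\{m_t,f_t\}$. This is a cycle. Each of its faces other than $\sigma$ contains an edge of $M^+$, and so lies in the star cluster. By adding suitable cycles $z_\sigma$, we can thus move any cycle of size $d+k$ into the star cluster. Hence \emph{every cycle of size $d+k$ in $K$ is a boundary plus a sum of cycles $z_\sigma$}.

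\medskip\noindent\textbf{Step 2.} \emph{A cycle that survives the coloring.}
Let $\chi$ be the chain map that the coloring induces from $K$ to the full simplex on $A$. It sends a face to its set of colors if these are distinct, and to $0$ otherwise. In particular, $\chi$ vanishes on chains of size $|A|$.

For the proper subsets $S$ of $A$, in order of increasing size, choose chains $\psi(S)$ of size $|S|$ in $K[S]$ such that $\psi(\emptyset)$ is the empty face and
\[
 \partial\psi(S)=\sum_{a\in S}\psi(S\setminus\{a\}).
\]
This is possible by Step~1, because the right-hand side is a cycle of size $|S|-1$ in $K[S]$. We have $\chi(\psi(S))=S$. Indeed, for $S\neq\emptyset$ this chain is either $0$ or $S$, and by induction its boundary is $\partial S\neq0$.

Consequently $z=\sum_{a\in A}\psi(A\setminus\{a\})$ is a cycle of size $d+k$ with $\chi(z)=\partial A\neq 0$. Write $z=\partial w+\sum z_\sigma$ as in Step~1. Since $\chi(w)=0$, some $\sigma$ satisfies $\chi(z_\sigma)\neq0$.

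\medskip\noindent\textbf{Step 3.} \emph{The forest.}
Identify the subsets of $A$ with the monomials of the algebra $\mathbb{F}_2[A]/(a^2:a\in A)$. Then
\[
 \chi(z_\sigma)=\prod_{i=1}^k\bigl(\col(p_i)+\col(n_i)\bigr)\prod_{t=1}^d\bigl(\col(m_t)+\col(f_t)\bigr).
\]
Every linear form in this algebra has square zero, so the factors of a nonzero product of linear forms are linearly independent. The pairs $\col(p_i)\col(n_i)$ therefore contain no cycle, and the paths $p_i,n_i,q_i$ form a frame.
\end{proof}

\section{Properties of Frames} \label{sec:frames}

\subsection{Forest Systems}

A \emph{system} is a list of $k$ pairs of edges of $G$ in which edges from different pairs are independent. Its graph has vertex set $A$, and its $i$th edge joins the two colors of the $i$th pair. If this graph is a forest, we speak of a \emph{forest system}. For example, the pairs $\{p_i,n_i\}$ of a frame form a forest system with graph $\Phi$.

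We identify the edges of such a forest with their indices in $[k]$, and its components with their vertex sets.

\begin{lem} \label{lem:root}
Let $\cS$ be a forest system with graph $\Psi$, and let $J\subseteq[k]$.
\begin{enumerate}
\item[(i)] If $R\subseteq A$ has at most one vertex in each component of $\Psi-J$, then there is a matching with no color in $R$ that consists of one edge from each pair outside $J$.
\item[(ii)] Let $Z$ be an independent set of $|J|+1$ edges, each of them independent of the pairs outside $J$. Then two edges of $Z$ have their colors in the same component of $\Psi-J$.
\item[(iii)] Let $\{e,f\}$ be a pair of $\cS$, and let $f'$ be independent of $f$ and of all other pairs. Replacing $f$ by $f'$ gives a forest system whose graph has the same components as $\Psi$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), root each component of $\Psi-J$, at its vertex in $R$ if it has one. From each pair outside $J$, take the edge whose color is farther from the root.

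If (ii) failed, we could apply (i) to the set of colors of $Z$. Adding $Z$ to the resulting matching would give a matching of size $k+1$.

For (iii), let $i$ be the index of the pair. By (ii), $\col(f)$ and $\col(f')$ lie in the same component of $\Psi-i$. So the old and the new $i$th edge join the same two components of $\Psi-i$.
\end{proof}

We call the operation in (iii) a \emph{switch}.

\subsection{Open and Closed Homes}

Fix a frame. We refer to its $i$th path as \emph{home $i$}, and we write $T_i$ for the component of $\Phi$ that contains $x_i$ and $y_i$. Home $i$ is \emph{closed} if $G$ has an edge $b_i'c_i'$, in which case we fix one such edge $n_i'$. Otherwise it is \emph{open}. The \emph{inner} vertices are the vertices $b_i$ and $c_i$ of the open homes.

A \emph{standard system} is obtained by pairing, in each home, one of $p_i,q_i$ with $n_i$ or, if the home is closed, with one of $n_i,n_i'$. Standard systems arise from one another by switches. They are therefore forest systems, and their graphs have the same components as $\Phi$. In particular, the colors of $p_i,n_i,q_i$, and of $n_i'$ if it exists, all lie in $T_i$. Note also that any given vertex of a home, unless it is inner, is avoided by one of the pairs available in that home.

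\begin{lem} \label{lem:edges}
Let $e$ be an edge of $G$.
\begin{enumerate}
\item[(i)] If $e$ has no inner end, then both its ends lie in one closed home $i$, and $\col(e)\in T_i$.
\item[(ii)] If $e$ has exactly one inner end, and this end lies in home $i$, then $\col(e)\in T_i\setminus\{y_i\}$.
\item[(iii)] If $e=b_ic_j$ has two inner ends and $T_i\neq T_j$, then $\col(e)\in(T_i\cup T_j)\setminus\{y_i,y_j\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Each part follows from Lemma~\ref{lem:root}(ii).

(i) If the ends of $e$ do not lie in a common home, then some standard system avoids both of them. This is impossible, as we see by taking $J=\emptyset$ and $Z=\{e\}$. So they lie in one home $i$, which must be closed. One of the edges $p_i,n_i,q_i,n_i'$ is independent of $e$. Let $Z$ consist of this edge and $e$, and take $J=\{i\}$.

(ii) By symmetry, assume that the inner end is $b_i$. Choose a standard system that contains $\{q_i,n_i\}$ and avoids the other end of $e$. Take $J=\{i\}$ and $Z=\{e,q_i\}$. After edge $i$ is deleted from the forest, $\col(e)$ is in the component of $\col(q_i)$, which is a subset of $T_i\setminus\{y_i\}$.

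(iii) Choose a standard system that contains $\{q_i,n_i\}$ and $\{p_j,n_j\}$. Take $J=\{i,j\}$ and $Z=\{e,q_i,p_j\}$. The colors of $q_i$ and $p_j$ lie in different components, so $\col(e)$ shares a component with one of them, and we conclude as in (ii).
\end{proof}

An edge is \emph{pendant} if one of its ends is inner and the other is neither inner nor in a closed home. It is a \emph{left} pendant edge if the inner end is in $B$, and a \emph{right} pendant edge otherwise. For an open home $i$, the edge $p_i$ is left pendant and $q_i$ is right pendant. A left and a right pendant edge are always independent, which allows further switches.

\begin{obs} \label{obs:switch}
Consider a forest system in which every closed home has the pair $\{p_i,n_i\}$, and every other pair consists of an edge with two inner ends and a pendant edge meeting it. Let $Q$ be an independent set of right pendant edges that includes all right pendant edges of the system. If $\{e,\lambda\}$ is a pair with $\lambda$ left pendant, and $\rho\in Q$ meets $e$, then replacing $\lambda$ by $\rho$ is a switch. The same holds with left and right exchanged.
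\end{obs}

\section{Choosing a Frame} \label{sec:best}

Fix a set $L$ as in Observation~\ref{obs:konig}(ii). We first determine how $L$ lies with respect to an arbitrary frame.

\begin{lem} \label{lem:L}
Every frame has the following properties.
\begin{enumerate}
\item[(i)] For each $i\in[k]$, the vertex $b_i$ lies in an edge $\ell_i\in L$. The colors of $\ell_1,\dots,\ell_k$ lie in distinct components of $\Phi$.
\item[(ii)] If $\col(\ell_i)\notin T_i$, then $\ell_i=b_ic_j$, where $i$ and $j$ are open homes with $T_j=T_i$.
\end{enumerate}
\end{lem}

\begin{proof}
We work with the system of pairs $\{p_i,n_i\}$. Its vertices in $B$ are $b_1,\dots,b_k$, and its $2k$ edges have distinct ends in $C$. For such an end $c$, let $\omega(c)$ be the color of the edge of the system at $c$. The matching in Lemma~\ref{lem:root}(i) then avoids the colors in $R$, the vertices $c$ with $\omega(c)\in R$, and the vertices $b_j$ with $j\in J$.

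(i) Let $L_0$ be the set of edges of $L$ that contain none of $b_1,\dots,b_k$. Let $e\in L_0$, and let $c$ be its end in $C$. Then $\omega(c)$ is defined and lies in the same component of $\Phi$ as $\col(e)$. Otherwise Lemma~\ref{lem:root}(i), with $J=\emptyset$, would give a matching of size $k$ disjoint from $e$. Represent $e$ by an arc from $\col(e)$ to $\omega(c)$. Distinct edges of $L_0$ give arcs with distinct tails.

Suppose that the arcs of some $Z\subseteq L_0$ form a directed cycle, possibly a loop, with vertex set $R$. The heads of these arcs are distinct, so the edges of $Z$ have distinct ends in $C$, and $Z$ is a matching. The $|Z|$ vertices of $R$ lie in one tree of $\Phi$, and can be separated from one another by deleting a set $J$ of $|Z|-1$ edges of that tree. Lemma~\ref{lem:root}(i) now gives a matching of size $k-|Z|+1$ disjoint from $Z$. This contradicts $\nu(\cH)=k$.

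Thus there is no directed cycle, and each of the $|A|-k$ components of $\Phi$ has a vertex that is not a tail. Hence $|L_0|\leq k$. Also $|L\setminus L_0|\leq k$, because the edges of $L$ have distinct ends in $B$. As $|L|=2k$, both bounds are tight. So every $b_i$ lies in an edge $\ell_i\in L$, and every component has exactly one vertex that is not a tail, which we call its \emph{root}. The colors of the $\ell_i$ are distinct roots, and this proves (i). Note that following the arcs from any vertex leads to the root of its component.

(ii) Let $\col(\ell_i)$ be the root of a component $T\neq T_i$. We claim that $\ell_i$ contains no vertex $c_j$ with $T_j=T$. Suppose it does, and add the arc from $\col(\ell_i)$ to $\omega(c_j)$. This creates a directed cycle in $T$, and we define $Z$, $R$ and $J$ for this cycle as above. The arcs in $T_i$ lead to its root from both sides of edge $i$. So some $g\in L_0$ has an arc whose ends lie in different components of $\Phi-i$, both within $T_i$. Add these two ends to $R$, and add $i$ to $J$. Lemma~\ref{lem:root}(i) gives a matching of size $k-|Z|$ disjoint from the matching $Z\cup\{g\}$. This contradiction proves the claim.

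We now apply Lemma~\ref{lem:edges} to $\ell_i$. By its part (i), $\ell_i$ has an inner end. By its part (ii) and the claim, both ends are inner, say $\ell_i=b_ic_j$. By its part (iii) and the claim, $T_j=T_i$.
\end{proof}

Call a frame \emph{optimal} if it has as many middle edges in $L$ as possible. Optimal frames exist by Theorem~\ref{thm:frame}.

\begin{lem} \label{lem:sink}
In an optimal frame, let $T$ be a component of $\Phi$ such that $I=\{i:T_i=T\}$ has at least two elements. Then all homes in $I$ are open. Moreover, there are a home $o\in I$ and a map $s\colon I\setminus\{o\}\to I$ such that
\[
 \ell_i=b_ic_{s(i)} \quad\text{and}\quad \col(\ell_i)\notin T \qquad\text{for all } i\in I\setminus\{o\},
\]
and iterating $s$ from any element of $I$ leads to $o$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:L}, at most one $i\in I$ has $\col(\ell_i)\in T$. For every other $i\in I$ we have $\ell_i=b_ic_{s(i)}$, where $i$ and $s(i)\in I$ are open. It is therefore enough to show that $s$ has no cycle, where a fixed point counts as a cycle.

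Suppose it has one. For each $i$ on the cycle, replace home $i$ by the path with edges $p_i,\ell_i,q_{s(i)}$. The $k$ paths remain vertex-disjoint. In $\Phi$, each of the edges $x_iy_i$ concerned is replaced by $x_i\col(\ell_i)$. The colors $\col(\ell_i)$ lie in distinct components other than $T$, so the result is a forest and we have a new frame. The discarded middle edges were not in $L$, since $\ell_i\neq n_i$ is the only edge of $L$ at $b_i$. This contradicts optimality.
\end{proof}

\section{The End Game} \label{sec:end}

\begin{thm} \label{thm:matching}
In an optimal frame, the colors $x_1,y_1,\dots,x_k,y_k$ are all distinct.
\end{thm}

\begin{proof}
Otherwise some component $T$ of $\Phi$ has at least two edges. Let $I$, $o$ and $s$ be as in Lemma~\ref{lem:sink}. For $i\in I$ put
\[
 J_i=\{i,s(i),s(s(i)),\dots,o\}, \qquad Z_i=\{\ell_j: j\in J_i\setminus\{o\}\}.
\]
The $|J_i|-1$ edges of $Z_i$ are independent. Their ends are the inner vertices of the homes in $J_i$, except for $c_i$ and $b_o$. Their colors lie in distinct components of $\Phi$ other than $T$.

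\begin{claim} \label{cl:colors}
The component $T$ consists of the distinct vertices $x_o$ and $y_i$, $i\in I$. Every edge from $b_o$ to a vertex that is not inner has color $x_o$. No right pendant edge has color $y_o$.
\end{claim}

\begin{proof}
Let $g$ join $b_o$ to a vertex $c$ that is not inner. Choose a standard system that avoids $c$ and has the pair $\{q_i,n_i\}$ in every open home, and let $\Psi$ be its graph. For $i\in I$, apply Lemma~\ref{lem:root}(ii) to $J_i$ and $Z_i\cup\{g,q_i\}$. The colors of $g$ and $q_i$ lie in $T$ by Lemma~\ref{lem:edges}(ii), so it is these two that share a component of $\Psi-J_i$. In particular they share a component of $\Psi-i$.

Hence, if the tree of $\Psi$ on $T$ is rooted at $\col(g)$, then $y_i$ is the end of edge $i$ farther from the root, for every $i\in I$. So the $y_i$ are distinct, and $\col(g)$ is the one remaining vertex of $T$. As $g=p_o$ is a possible choice, this vertex is $x_o$.

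Now let $g'$ be a right pendant edge at $c_i$. If $i\notin I$, then $\col(g')\notin T$ by Lemma~\ref{lem:edges}(ii). If $i\in I$, apply Lemma~\ref{lem:root}(ii) to the system of pairs $\{p_j,n_j\}$, with $J_i$ and $Z_i\cup\{p_o,g'\}$. We find that $\col(g')$ lies in the same component of $\Phi-o$ as $x_o$, so $\col(g')\neq y_o$.
\end{proof}

\begin{claim} \label{cl:avoid}
There are an open home $h$ and the following edges, none of which has color $x_o$:
\begin{itemize}
\item an edge $e=b_oc_h$;
\item independent left pendant edges $\lambda_i$ at $b_i$, one for each open $i\neq o$;
\item independent right pendant edges $\rho_i$ at $c_i$, one for each open $i\neq h$.
\end{itemize}
\end{claim}

\begin{proof}
By Observation~\ref{obs:konig}(i), there is an independent set $M$ of $2k-1$ edges that avoids the color $x_o$. By Claim~\ref{cl:colors}, either $M$ has an edge $e=b_oc_h$ with two inner ends, or $M$ misses $b_o$. In the second case put $h=o$ and $e=n_o$.

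Let $U$ consist of the inner vertices together with either all $B$-vertices or all $C$-vertices of the closed homes. Both choices give a vertex cover of $G$ of size $2k$, by Lemma~\ref{lem:edges}(i). In the first case, the $2k-2$ edges of $M\setminus\{e\}$ are covered by $U\setminus\{b_o,c_h\}$. In the second, the $2k-1$ edges of $M$ are covered by $U\setminus\{b_o\}$. Either way, each of these vertices lies in one of these edges, and none of these edges has both ends in $U$. As this holds for both choices of $U$, the edges of $M\setminus\{e\}$ at inner vertices are pendant. They provide the $\lambda_i$ and the $\rho_i$.
\end{proof}

\begin{claim} \label{cl:left}
We have $\col(\lambda_j)=y_o$ for some $j\in I\setminus\{o\}$.
\end{claim}

\begin{proof}
Start from the standard system with the pair $\{q_i,n_i\}$ in open homes and $\{p_i,n_i\}$ in closed ones. By Observation~\ref{obs:switch}, we may switch $q_i$ to $\lambda_i$ for all open $i\neq o$. Thus the $|I|-1\geq1$ pairs $\col(\lambda_i)y_i$, $i\in I\setminus\{o\}$, form a forest on $T\setminus\{x_o\}$. This set has only $|I|$ vertices, so the forest spans it. In particular it contains $y_o$, which differs from all the other $y_i$.
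\end{proof}

We finish by constructing a frame in which the component of $y_o$ is too small to accommodate $\lambda_j$.

Start from the system of pairs $\{p_i,n_i\}$, and use Observation~\ref{obs:switch} to switch $p_i$ to $\rho_i$ for all open $i\neq h$. The resulting forest $\Psi$ has the same components as $\Phi$. By Claims~\ref{cl:colors} and~\ref{cl:avoid}, no $\rho_i$ has color $x_o$ or $y_o$. So the only edge of $\Psi$ that can contain $x_o$ is edge $h$, and the only edges that can contain $y_o$ are $o$ and $h$. Since $x_o$ is not isolated, we have $h\in I$. Both $x_o$ and $y_o$ are isolated in $\Psi-J_h$.

Replace the pairs indexed by $J_h$ with the pairs
\[
 \{\rho_{s(i)},\ell_i\} \quad (i\in J_h\setminus\{o\}) \qquad\text{and}\qquad \{p_o,e\}.
\]
This is again a system, because $Z_h\cup\{e\}$ is an independent set whose ends are exactly the inner vertices of the homes in $J_h$. Its graph arises from $\Psi-J_h$ in two stages. First, vertices of $T\setminus\{x_o,y_o\}$ are joined to distinct components of $\Psi$ other than $T$, by one edge each. Then the isolated vertex $x_o$ is joined to $\col(e)\neq x_o$. The graph is therefore a forest, and the component of $y_o$ is contained in $\{x_o,y_o\}$.

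Use Observation~\ref{obs:switch} once more to switch every right pendant edge back, so that the edge with two inner ends at $b_i$ is paired with $p_i$ for each open $i$. The components do not change. The resulting forest system is that of a new frame, in which the homes in $J_h$ have been replaced by the paths
\[
 p_i,\ell_i,q_{s(i)} \quad (i\in J_h\setminus\{o\}) \qquad\text{and}\qquad p_o,e,q_h .
\]
These paths are open, by Lemma~\ref{lem:edges}(i) for the old frame. So the two frames have the same inner vertices.

Finally, apply Lemma~\ref{lem:edges}(ii) in the new frame to the edge $\lambda_j$ of Claim~\ref{cl:left}. It shows that $y_o$ lies in the same component as the color of the new middle edge at $b_j$. That color is $y_j$ or $\col(\ell_j)\notin T$, so it is neither $x_o$ nor $y_o$. This is a contradiction.
\end{proof}

\section{The Proof of Theorem~\ref{thm:main}} \label{sec:proof}

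\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Proposition~\ref{prop:easy}. For the other, let $\tau(\cH)=2\nu(\cH)=2k$. If $k=0$, then $(\emptyset,\emptyset,V(\cH))$ is a home-base partition. Otherwise take an optimal frame. By Theorem~\ref{thm:matching}, the components $T_i=\{x_i,y_i\}$ are pairwise disjoint. Put
\begin{align*}
 F_i&=\{x_i,y_i,b_i,b_i',c_i,c_i'\} &&\text{for closed } i,\\
 R_i&=\{x_i,b_i,c_i\} &&\text{for open } i.
\end{align*}
Let $\cF$ and $\cR$ be the families of these $k$ disjoint sets, and let $W$ contain all other vertices. Condition (2) is clear.

Let $i$ be closed. Both $x_i$ and $y_i$ are isolated in $\Phi-i$. So by Lemma~\ref{lem:root}(ii), an edge inside home $i$ that is independent of an edge of color $x_i$ or $y_i$ in that home has the same color as that edge. Hence all edges parallel in $G$ to $p_i$ or $q_i$ have color $x_i$, and all edges parallel to $n_i$ or $n_i'$ have color $y_i$. Thus $F_i$ induces a truncated multi-Fano plane, which is condition (1).

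Let $i$ be open. By Lemma~\ref{lem:edges}(ii), $\col(q_i)=x_i$. So $y_ib_ic_i$, $x_ib_i'c_i$ and $x_ib_ic_i'$ are edges of $\cH$. The vertices $y_i,b_i',c_i'$ lie in $W$ and are distinct for distinct $i$, which gives condition (3).

For condition (4), apply Lemma~\ref{lem:edges} to an arbitrary edge. If it has no inner end, it lies inside some $F_i$. If it has exactly one inner end, in home $i$, then it has color $x_i$ and contains two vertices of $R_i$. If it has inner ends $b_i$ and $c_j$, then either $i=j$ or its color is $x_i$ or $x_j$. In each of these cases it contains two vertices of $R_i$ or of $R_j$.
\end{proof}

\section{Concluding Remarks and Open Questions}

The proof of Theorem~\ref{thm:frame} contains Aharoni's Theorem. If $\nu(\cH)=k\geq1$ and $\tau(\cH)>2k$, then for $S=A$ we can take $|M|=2k+1$ in Step~1. Every cycle of size $d+k$ is then a boundary, and Step~2 gives a contradiction. Also, Lemma~\ref{lem:edges}(i) recovers the CP-decomposition of the link graph of an extremal hypergraph, which in~\cite{HNS1} is derived from a more general structure theorem for bipartite graphs.

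Lov\'asz conjectured that the matching number of an $r$-partite $r$-graph can always be lowered by deleting $r-1$ vertices. As shown in~\cite{HNS2}, Theorem~\ref{thm:main} confirms this for $3$-partite $3$-graphs with $\tau=2\nu$. In our notation one may delete $b_i$ and $c_i$ from an open home, or $b_i$ and $b_i'$ from a closed one. Clow, Haxell and Mohar~\cite{CHM} have since disproved the general conjecture for $r=3$. It would be interesting to know whether it holds when $\tau=2\nu-1$, and whether some relaxed notion of a frame describes the hypergraphs in that case.

\end{document}
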